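\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\Aut{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\cjref[1]{Conjecture~\ref{conj:#1}}

\title{Order of magnitude and asymptotics in generalized forbidden subposet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For posets $P$ and $Q$, let $La(n,P,Q)$ be the largest number of copies of $Q$ in a family $\cF\subseteq 2^{[n]}$ that has no copy of $P$. We determine the order of magnitude of this function whenever the height of $P$ exceeds the height of $Q$. It is $j(Q)^n n^{-|Q|/2}$, where $j(Q)$ is the number of antichains of $Q$. For all other $P$ the function is exponentially smaller.

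Gerbner, Keszegh and Patk\'os conjectured that in the first case some union of full levels is asymptotically optimal. We characterize the pairs for which full levels are optimal up to a polynomial factor. For the remaining pairs, among them the 3-chain and the $N$ poset, they lose an exponential factor.

Finally, we find the asymptotics of $La(n,P,Q)$ for every $Q$ and every $P$ of larger height whose Hasse diagram is a forest. This covers all $k$-Sperner families and extends Bukh's theorem from counting sets to counting arbitrary posets. The leading constant depends on $P$ only through its height, and it can be computed to any accuracy. The main tool is an asymptotically sharp Sperner theorem for several correlated random sets.
\end{abstract}

\section{Introduction}

By a classical theorem of Sperner \cite{S}, no antichain of subsets of $[n]=\{1,\dots,n\}$ is larger than the largest of the \textit{full levels} $\binom{[n]}{i}$. Erd\H os \cite{Er} proved that the $k$ largest levels form a largest \textit{$k$-Sperner} family, that is, a largest family without a chain of $k+1$ sets. Katona and Tarj\'an \cite{KT} asked what happens if some other inclusion pattern is forbidden. Gerbner, Keszegh and Patk\'os \cite{GKP} proposed to count copies of a second pattern instead of counting sets, in analogy with the work of Alon and Shikhelman \cite{AS} on graphs.

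\vskip 0.3truecm

\noindent\textbf{Definition.} A \textit{copy} of a poset $P$ in a family $\cF$ is the image of an injection $\phi:P\to\cF$ such that $x\le y$ implies $\phi(x)\subseteq\phi(y)$. We write $c(P,\cF)$ for the number of copies, and call $\cF$ \textit{$P$-free} if it has none. Let
\[
La(n,P,Q)=\max\{c(Q,\cF):\ \cF\subseteq 2^{[n]}\text{ is $P$-free}\}.
\]
All posets are finite, non-empty and fixed, and $n$ tends to infinity. The chain with $k$ elements is $P_k$, and the \textit{height} $l(P)$ is the size of a longest chain in $P$. We call $P$ a \textit{forest poset} if its undirected Hasse diagram has no cycle.

\vskip 0.3truecm

The classical problem is the case $Q=P_1$. One of its main results is the theorem of Bukh \cite{Bu}: if the Hasse diagram of $P$ is a tree, then $La(n,P,P_1)=(l(P)-1+o(1))\binom{n}{\lfloor n/2\rfloor}$. Longer chains $Q$ have also been studied. Katona \cite{K} and Gerbner and Patk\'os \cite{GP} solved the case in which $P$ is a chain too. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} proved that $La(n,P,P_k)=\Theta(La(n,P_{k+1},P_k))$ if $l(P)>k$, and that the function is exponentially smaller otherwise. Balogh, Martin, Nagy and Patk\'os \cite{BMNP} sharpened the bounds for $l(P)=2$.

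Much less is known for other $Q$. Several small pairs were settled in \cite{GKP}. The same paper determines $La(n,P_{s+1},K_{r_1,\dots,r_s})$ up to a polynomial factor, where the \textit{complete multi-level poset} $K_{r_1,\dots,r_s}$ consists of antichains of sizes $r_1,\dots,r_s$, each entirely below the next. But already for the poset $N$, with elements $a,b,c,d$ and relations $a<c$, $b<c$, $b<d$, the bounds obtained there are exponentially far apart:
\begin{equation}\label{eq:oldN}
2^{(2.9502\ldots+o(1))n}\le La(n,P_3,N)\le o(2^{3n}).
\end{equation}
The general answer was conjectured to be the following.

\begin{conjecture}[Gerbner, Keszegh, Patk\'os \cite{GKP}]\label{conj:levels}
If $l(P)>l(Q)$, then there are $P$-free unions of full levels $\cF_n\subseteq 2^{[n]}$ with $La(n,P,Q)=(1+o(1))c(Q,\cF_n)$.
\end{conjecture}

As in \cite{GKP}, we say that the conjecture \textit{almost holds} for $P,Q$ if it is true with a polynomial in $n$ in place of $1+o(1)$. It is now known that levels can lose a constant factor. Ellis, Ivan and Leader \cite{EIL} disproved the conjecture of Bukh \cite{Bu} and Griggs and Lu \cite{GL} that consecutive levels are asymptotically optimal for $Q=P_1$. The diamond-free families of Tompkins \cite{To} show that \cjref{levels} itself fails for the pair $K_{1,2,1},P_1$. To our knowledge it was open whether the conjecture always almost holds.

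Our first theorem gives the order of magnitude in the whole range of \cjref{levels}. Let $j(Q)$ be the number of up-sets of $Q$, including the empty one. This is also the number of antichains of $Q$.

\begin{theorem}\label{thm:order}
Let $P$ and $Q$ be arbitrary posets.

\textbf{(a)} If $l(P)>l(Q)$, then $La(n,P,Q)=\Theta\big(j(Q)^n\,n^{-|Q|/2}\big)$.

\textbf{(b)} If $l(P)\le l(Q)$, then $La(n,P,Q)\le |P||Q|\big(j(Q)-\frac{1}{2|Q|}\big)^n$.
\end{theorem}

For instance, $La(n,P_3,N)=\Theta(8^n/n^2)$, which closes the gap in (\ref{eq:oldN}).

For $q\in Q$ let $p_q$ be the proportion of up-sets that contain $q$. Let $\alpha_1<\dots<\alpha_s$ be the distinct values among the $p_q$, write $s=s(Q)$ for their number, and define $i(q)$ by $p_q=\alpha_{i(q)}$. Since $q<q'$ implies $p_q<p_{q'}$, we have $s(Q)\ge l(Q)$.

\begin{theorem}\label{thm:levels}
Let $l(P)>l(Q)$.

\textbf{(a)} If $l(P)>s(Q)$, then there are $P$-free unions of full levels $\cF_n$ with $La(n,P,Q)=O(c(Q,\cF_n))$.

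\textbf{(b)} If $l(P)\le s(Q)$, then every $P$-free union of full levels has at most $e^{-\Omega(n)}La(n,P,Q)$ copies of $Q$.

Thus \cjref{levels} almost holds for $P,Q$ if and only if $l(P)>s(Q)$.
\end{theorem}

The up-sets of $N$ are $\emptyset,c,d,cd,ac,acd,bcd,abcd$, so $(p_b,p_a,p_d,p_c)=(\frac14,\frac38,\frac58,\frac34)$ and $s(N)=4$. Hence full levels lose an exponential factor for the pair $P_3,N$. A good family here consists of the sets of size $\lfloor n/4\rfloor$ that meet $\{1,2\}$, those of size $\lfloor 3n/8\rfloor$ that miss $\{1,2\}$, those of size $\lfloor 5n/8\rfloor$ that contain $\{1,2\}$, and those of size $\lfloor 3n/4\rfloor$ that do not contain $\{1,2\}$. It uses four sizes, but it is the union of two antichains.

We shall see that families of this kind are the correct replacement for full levels. To state this we need some notation. Let $\mu$ be a probability distribution on $\{0,1\}^Q$ and let $V$ be a finite set. Choose independent vectors $u_x$ $(x\in V)$ with distribution $\mu$, and put $X_q=\{x\in V:u_x(q)=1\}$. We call $(X_q)_{q\in Q}$ a \textit{$\mu$-random tuple} on $V$. Let $\mu_Q$ be the uniform distribution on the characteristic vectors of the up-sets of $Q$. Then a $\mu_Q$-random tuple on $V$ is just a uniformly chosen order-preserving map $Q\to 2^V$. With $\Sigma_Q$ the covariance matrix of $\mu_Q$, put
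\[
M(n,Q)=\frac{j(Q)^n}{|\Aut(Q)|\,(2\pi n)^{|Q|/2}\sqrt{\det\Sigma_Q}}.
\]
Note that $M(n,P_1)=(1+o(1))\binom{n}{\lfloor n/2\rfloor}$.

\vskip 0.3truecm

\noindent\textbf{Definition.} A \textit{$k$-scheme} for $Q$ of \textit{dimension} $d\ge0$ is a sequence of functions $w_1,\dots,w_s:2^{[d]}\to\{0,1,\dots,k\}$, where $s=s(Q)$, such that
\[
w_1(A_1)+\dots+w_s(A_s)\le k\quad\text{whenever }A_1\subseteq\dots\subseteq A_s.
\]
Its \textit{value} is $\EE\prod_{q\in Q}w_{i(q)}(X_q)$, where $(X_q)$ is a $\mu_Q$-random tuple on $[d]$. Let $\lambda_k(Q)$ be the supremum of the values of all $k$-schemes. To a scheme $w$ we assign the family
\[
\cF_n(w)=\bigcup_{i=1}^s\big\{F\subseteq[n]:\ 0\le |F|-\lfloor\alpha_in\rfloor<w_i(F\cap[d])\big\}.
\]

So $w_i(A)$ is the number of levels near $\alpha_in$ that are used by the sets with trace $A$ on $[d]$. Schemes of dimension $0$ give unions of full levels. The following is our main result.

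\begin{theorem}\label{thm:main}
Let $Q$ be a poset and $k\ge l(Q)$. Then $0<\lambda_k(Q)\le k^{|Q|}$, and the following hold.

\textbf{(a)} For every forest poset $P$ of height $k+1$, in particular for $P=P_{k+1}$,
\[
La(n,P,Q)=(\lambda_k(Q)+o(1))M(n,Q).
\]

\textbf{(b)} From $k$, $Q$ and $\eps>0$ one can compute a number $d_0$ such that some $k$-scheme of dimension at most $d_0$ has value at least $\lambda_k(Q)-\eps$. Hence a finite search determines $\lambda_k(Q)$ to any given accuracy.
\end{theorem}

For $Q=P_1$ we have $\lambda_k(Q)=k$, and part \textbf{(a)} is Bukh's theorem. The constant is explicit in many other cases as well.

\begin{corollary}\label{cor:explicit}
Let $P$ be a forest poset of height $k+1$. \cjref{levels} holds for $P,Q$ in the following two cases.

\textbf{(a)} If $k=l(Q)=s(Q)$ and every element of $Q$ lies in a $k$-element chain, then $La(n,P,Q)=(1+o(1))M(n,Q)$.

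\textbf{(b)} If $Q=K_{r_1,\dots,r_s}$ and $k\ge s$, then $La(n,P,Q)=(\max k_1^{r_1}\cdots k_s^{r_s}+o(1))M(n,Q)$, where the maximum is over positive integers with $k_1+\dots+k_s=k$.
\end{corollary}

Part \textbf{(a)} applies to crowns, to Boolean lattices, and to every graded poset whose automorphism group is transitive on each rank. By \tref{levels}, if all the other assumptions of \textbf{(a)} hold but $s(Q)>l(Q)$, then the conjecture fails exponentially.

The upper bound in \tref{main} rests on a result about correlated random sets. Here $Q$ is only a set of $m$ indices. We call a distribution $\mu$ on $\{0,1\}^Q$ \textit{flexible} if for each $q\in Q$ its support contains two vectors that differ only in coordinate $q$. The covariance matrix $\Sigma$ of such a distribution is positive definite. Put
\[
\gamma_n=(2\pi n)^{-m/2}(\det\Sigma)^{-1/2}.
\]

\begin{theorem}\label{thm:sperner}
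Let $\mu$ be flexible, let $(X_q)$ be a $\mu$-random tuple on $[n]$, and fix positive integers $k_q$ $(q\in Q)$. The maximum of $\PP(X_q\in\cF_q\text{ for all }q)$ over all choices of $k_q$-Sperner families $\cF_q\subseteq2^{[n]}$ is $\big(\prod_q k_q+o(1)\big)\gamma_n$. It is asymptotically attained by unions of full levels.
\end{theorem}

The closest earlier results that we know of are Meshalkin's theorem \cite{Me} on ordered partitions and the LYM inequality of Yehuda and Yehudayoff \cite{YY} for one random set with independent elements. Both are exact, while \tref{sperner} is asymptotic but allows general dependence between the sets.

\tref{order} and \tref{levels} have short proofs, which we give in Section 2. In Section 3 we develop the random chain method and prove \tref{sperner}. Section 4 contains the proofs of \tref{main} and Corollary~\ref{cor:explicit}, and Section 5 collects some remarks.

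\section{Proofs of \tref{order} and \tref{levels}}

From now on $m=|Q|$, and $j=j(Q)$ if $Q$ is a poset. All error terms are uniform in the families under consideration. We first turn the counting problem into a question about a probability.

\begin{lemma}\label{lem:count}
Let $\cF\subseteq2^{[n]}$ and let $(X_q)$ be a $\mu_Q$-random tuple on $[n]$. With $\Phi=\PP(X_q\in\cF\text{ for all }q)$ we have $c(Q,\cF)\le j^n\Phi$ and
\[
c(Q,\cF)=\frac{j^n\Phi}{|\Aut(Q)|}+O((j-1)^n).
\]
\end{lemma}

\begin{proof}
There are $j^n\Phi$ order-preserving maps $\phi:Q\to\cF$, which gives the inequality. Call $\phi$ \textit{exact} if $\phi(q)\subseteq\phi(q')$ holds only when $q\le q'$. If $q\not\le q'$, then some up-set contains $q$ but not $q'$. If also $\phi(q)\subseteq\phi(q')$, then this up-set is not of the form $\{q'':x\in\phi(q'')\}$ for any $x\in[n]$. So at most $m^2(j-1)^n$ maps are not exact. The image of an exact map is a copy of $Q$, and it is the image of precisely $|\Aut(Q)|$ exact maps. Every other copy is the image of a map that is not exact.
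\end{proof}

The distribution $\mu_Q$ is flexible, as the up-sets $\{q':q'>q\}$ and $\{q':q'\ge q\}$ show. We use flexibility through a Bernoulli decomposition. Combining such a decomposition with Sperner's theorem is a known way to obtain anti-concentration; see Aizenman, Germinet, Klein and Warzel \cite{AGKW}.

Fix a flexible $\mu$ with mean vector $p=(p_q)$. For each $q$ fix vectors $v_q^0,v_q^1$ in the support that differ only in coordinate $q$. Let $\mu_{\min}$ be the least positive value of $\mu$, and put $\delta=\mu_{\min}/m$. Call a distribution $\nu$ on $\{0,1\}^Q$ \textit{admissible} if $\nu(u)\ge\mu(u)/2$ for all $u$. Each vector belongs to at most $m$ of the pairs $\{v_q^0,v_q^1\}$, so an admissible $\nu$ can be written as
\[
\nu=\delta\sum_{q\in Q}\mathrm{Unif}\{v_q^0,v_q^1\}+(1-m\delta)\nu^*
\]
with a probability distribution $\nu^*$.

This lets us expose a $\nu$-random tuple in \textit{two rounds}. In the first round each element $x$, independently of the others, chooses one term of the mixture. Let $I_q$ be the set of elements that choose the term with index $q$. The elements that choose $\nu^*$ reveal their vectors at once. In the second round each $x\in I_q$ tosses a fair coin to decide between $v_q^0$ and $v_q^1$. Given the first round,
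\[
X_q=G_q\cup S_q,
\]
where $G_q$ is a fixed set disjoint from $I_q$, and the $S_q$ are independent uniform subsets of the $I_q$. On the ground set $[n]$ each $|I_q|$ is binomial with parameters $n$ and $\delta$. Thus all $|I_q|$ exceed $\delta n/2+1$ with probability $1-e^{-\Omega(n)}$.

A $K$-Sperner family is a union of $K$ antichains, so Sperner's theorem gives
\begin{equation}\label{eq:sp}
\PP(G\cup S\in\cF)\le K/\sqrt{|I|}
\end{equation}
whenever $\cF$ is $K$-Sperner, $G\cap I=\emptyset$, and $S$ is a uniform subset of $I$.

We shall also use the local central limit theorem \cite[Section 22]{BR}. The differences of vectors in the support of a flexible $\mu$ generate $\mathbb Z^Q$. Therefore a $\mu$-random tuple on $[n]$ satisfies
\begin{equation}\label{eq:lclt}
\PP(|X_q|=\sigma_q\text{ for all }q)=(1+o(1))\gamma_n
\end{equation}
for integers $\sigma_q=p_qn+O(1)$.

\begin{lemma}\label{lem:cons}
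Let $w$ be a $k$-scheme for $Q$ with value $v$. For large $n$ the family $\cF_n(w)$ is $k$-Sperner and has at least $(v-o(1))M(n,Q)$ copies of $Q$. If $k\ge l(Q)$, then there is a $k$-scheme with positive value.
\end{lemma}

\begin{proof}
Say that a member of $\cF_n(w)$ has type $i$ if it belongs to the $i$th part of the union. For large $n$, sets of smaller type have smaller size. Take a chain in $\cF_n(w)$ and extend it to a maximal chain of $2^{[n]}$. Let $F_i$ be the largest set of type $i$ in the original chain. If there is none, let $F_i$ be the set of size $\lfloor\alpha_in\rfloor$ in the maximal chain. The original chain has at most $w_i(F_i\cap[d])$ sets of type $i$. As $F_1\subseteq\dots\subseteq F_s$, it has at most $k$ sets altogether.

Next condition on the traces $A_q=X_q\cap[d]$ of a $\mu_Q$-random tuple on $[n]$. There are $\prod_qw_{i(q)}(A_q)$ choices of the sizes $|X_q\setminus[d]|$ that make each $X_q$ a member of type $i(q)$. By (\ref{eq:lclt}) each choice has probability $(1+o(1))\gamma_n$. Averaging over the traces and applying \lref{count} gives the number of copies.

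For the last statement identify $[m]$ with $Q$ and put $A_q=\{q':q'\le q\}$. Let $w_i(A)=1$ if $A=A_q$ for some $q$ with $i(q)=i$, and $w_i(A)=0$ otherwise. The non-zero terms in the defining condition of a scheme correspond to distinct elements that form a chain in $Q$. So $w$ is a $k$-scheme. Since $q\mapsto A_q$ is order-preserving, the value of $w$ is at least $j^{-m}$.
\end{proof}

\begin{proof}[Proof of \tref{order}]
The lower bound in \textbf{(a)} follows from \lref{cons} with $k=l(Q)$, because a $k$-Sperner family contains no poset of height larger than $k$.

For the upper bounds let $\cF$ be $P$-free, and expose a $\mu_Q$-random tuple on $[n]$ in two rounds. The family $\cF$ is $|P|$-Sperner. Given the first round, the events $X_q\in\cF$ are independent, and by (\ref{eq:sp}) they have probability at most $|P|/\sqrt{|I_q|}$. Hence $\Phi=O(n^{-m/2})$, and \lref{count} gives \textbf{(a)}.

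To prove \textbf{(b)}, take a chain $q_1<\dots<q_h$ in $Q$ with $h=l(P)$. Fix the first round and put $\cG_i=\{G_{q_i}\cup S:S\subseteq I_{q_i}\}$. Every outcome of the second round is an order-preserving map. So every member of $\cG_i$ is contained in every member of $\cG_{i+1}$. Partition $P$ into antichains by giving each element as its \textit{rank} the size of a longest chain that ends in it. If each $\cG_i$ contained $|P|$ members of $\cF$, we could map the elements of rank $i$ into $\cG_i\cap\cF$, using distinct sets throughout, and obtain a copy of $P$. Hence $|\cG_i\cap\cF|<|P|$ for some $i$, and
\[
\Phi\le|P|\sum_{i=1}^h\EE\,2^{-|I_{q_i}|}\le|P|\,m\,(1-\delta/2)^n.
\]
As $\delta=1/(mj)$, the bound follows from \lref{count}.
\end{proof}

\begin{proof}[Proof of \tref{levels}]
For \textbf{(a)} apply \lref{cons} to the $s$-scheme $w_1=\dots=w_s=1$ of dimension $0$, and compare with \tref{order}.

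For \textbf{(b)} fix $\eta>0$ such that the intervals $[\alpha_i-\eta,\alpha_i+\eta]$ are pairwise disjoint subsets of $(0,1)$. Let $\cF$ be a $P$-free union of full levels, with $n$ large. Suppose that for every $i$ it contains a level $\binom{[n]}{\ell_i}$ with $|\ell_i-\alpha_in|\le\eta n$. The sets $[\ell_i-1]\cup\{x\}$ with $1\le i\le s$ and $\ell_i\le x<\ell_i+|P|$ then form a copy of $K_{|P|,\dots,|P|}$ of height $s\ge l(P)$. This contains $P$, a contradiction. So for some $q$ no member of $\cF$ has size within $\eta n$ of $p_qn$. By Hoeffding's inequality $\Phi\le2e^{-2\eta^2n}$, and we are done by \lref{count} and \tref{order}.
\end{proof}

\section{The random chain method}

In this section $\mu$ is any flexible distribution on $\{0,1\}^Q$, with mean $p$ and covariance matrix $\Sigma$, and $\cF_q\subseteq2^{[n]}$ $(q\in Q)$ are $K$-Sperner families. For a distribution $\nu$ on $\{0,1\}^Q$ let $\Phi(\nu)$ be the probability that a $\nu$-random tuple on $[n]$ satisfies $X_q\in\cF_q$ for all $q$. Implied constants may depend on $\mu$, on $K$ and on the parameter $\eta$ introduced below.

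The two rounds give the order of $\Phi(\mu)$ but not the constant, since they use only a small part of the randomness. To find the constant we would like to move all the sets $X_q$ along one common chain, as in the proof of the LYM inequality. This changes the correlations between the sets. Our first goal is to show that $\Phi$ is not sensitive to such a change.

\begin{lemma}\label{lem:degone}
Let $\cG\subseteq2^I$ be $K$-Sperner, where $|I|\ge2$, and let $S$ be a uniform subset of $I$. Put $D_x=\PP(S\cup\{x\}\in\cG)-\PP(S\setminus\{x\}\in\cG)$. Then $\sum_{x\in I}D_x^2\le24K^2/|I|$.
\end{lemma}

\begin{proof}
Let $g$ be the indicator of $S\in\cG$. Let $\chi_x=1$ if $x\in S$ and $\chi_x=-1$ otherwise. The $\chi_x$ are orthonormal and $D_x=2\EE[g\chi_x]$. Split $I$ into parts $I'$ and $I''$ of size at least $|I|/3$, and put $g'=\EE[g\mid S\cap I']$. By (\ref{eq:sp}) we have $0\le g'\le K/\sqrt{|I''|}$ everywhere. Bessel's inequality gives
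\[
\sum_{x\in I'}D_x^2=4\sum_{x\in I'}(\EE[g'\chi_x])^2\le4\EE[g'^2]\le 12K^2/|I|.
\]
The same bound holds for $I''$.
\end{proof}

The next proof is a replacement argument of Lindeberg type, as used for correlated spaces by Mossel \cite{Mo}. We need its error to be small on the scale $n^{-m/2}$, and \lref{degone} provides this.

\begin{lemma}\label{lem:lip}
If $\nu$ and $\nu'$ are admissible and have the same mean vector, then
\[
|\Phi(\nu)-\Phi(\nu')|=O\big(\|\nu-\nu'\|_1\,n^{-m/2}\big).
\]
\end{lemma}

\begin{proof}
Put $\Delta=\nu'-\nu$. The distribution $\nu+\beta\Delta$ is admissible for $0\le\beta\le1$, and it is enough to bound the derivative of $\Phi(\nu+\beta\Delta)$ at each such $\beta$. Expose a $(\nu+\beta\Delta)$-random tuple in two rounds. For $x\in[n]$ let $f_{q,x}$ be the probability of $X_q\setminus\{x\}\in\cF_q$ given the first round. Let $f_{q,x}+D_{q,x}$ be the corresponding probability of $X_q\cup\{x\}\in\cF_q$. Both depend only on what the elements other than $x$ did in the first round. Differentiating the $n$ factors of the product measure one at a time, we get
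\[
\frac{d}{d\beta}\Phi(\nu+\beta\Delta)=\sum_{x=1}^n\EE\sum_{u\in\{0,1\}^Q}\Delta(u)\prod_{q\in Q}\big(f_{q,x}+u(q)D_{q,x}\big).
\]
Expand the product. We have $\sum_u\Delta(u)=0$ and $\sum_u\Delta(u)u(q)=0$ for all $q$. So only the terms with at least two factors $D_{q,x}$ survive. If $m=1$, there are none and we are done.

Let $\Omega_x$ be the event that $|I_q\setminus\{x\}|\ge\delta n/2$ for all $q$. On this event all $f_{q,x}$ and $D_{q,x}$ are $O(n^{-1/2})$ by (\ref{eq:sp}). Each surviving term is then $O\big(n^{-(m-2)/2}\sum_qD_{q,x}^2\big)$. Outside $\Omega_x$ each term has absolute value at most $1$. Thus the derivative is
\[
O\Big(\|\Delta\|_1\Big(n^{-(m-2)/2}\sum_{q}\sum_{x}\EE\big[D_{q,x}^2\mathbf 1_{\Omega_x}\big]+e^{-\Omega(n)}\Big)\Big).
\]
The event $x\in I_q$ has probability $\delta$ and is independent of $D_{q,x}^2\mathbf 1_{\Omega_x}$. Therefore
\[
\sum_x\EE\big[D_{q,x}^2\mathbf 1_{\Omega_x}\big]
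=\frac1\delta\,\EE\sum_{x\in I_q}D_{q,x}^2\mathbf 1_{\Omega_x}
\le\frac1\delta\,\EE\Big[\mathbf 1_{\{|I_q|\ge\delta n/2\}}\sum_{x\in I_q}D_{q,x}^2\Big]=O(1/n).
\]
The last step is \lref{degone} for the family $\{S\subseteq I_q:G_q\cup S\in\cF_q\}$.
\end{proof}

Fix $\eta>0$ with $\eta<p_q<1-\eta$ for all $q$. The following proposition is the core of the paper.

\begin{proposition}\label{prop:chain}
There is a set $R\subseteq[n]$ of size $r=(1+o(1))n^{3/4}$ with the following property. Let $C_0\subset C_1\subset\dots\subset C_r$ be a uniformly random maximal chain in $2^R$, let $(Y_q)$ be an independent $\mu$-random tuple on $[n]\setminus R$, and put
\[
T_q=\{t:\ |t-p_qr|\le\eta r,\ \ Y_q\cup C_t\in\cF_q\}.
\]
Then $\Phi(\mu)\le\big(\EE\prod_q|T_q|+o(1)\big)\gamma_n$.
\end{proposition}

\begin{proof}
We bound $\Phi(\mu)$ by an average over distributions with nearby means, and then obtain the same means with a chain. Note that $|T_q|\le K$ always holds.

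\medskip
\textit{Step 1: varying the mean.} For $\theta\in\mathbb R^Q$ let
\[
\Lambda(\theta)=\log\sum_u\mu(u)e^{\theta\cdot u},\qquad \mu_\theta(u)=\mu(u)e^{\theta\cdot u-\Lambda(\theta)}.
\]
The function $\Lambda$ is smooth and strictly convex, its Hessian at $0$ is $\Sigma$, and the mean of $\mu_\theta$ is $\nabla\Lambda(\theta)$. Let $H$ be the ball of radius $n^{-1/2}\log n$ around $0$.

A tuple with size vector $\sigma=(|X_q|)$ is $e^{\theta\cdot\sigma-n\Lambda(\theta)}$ times as likely under $\mu_\theta$ as under $\mu$. We apply the inequality of arithmetic and geometric means to each tuple, and use $\Lambda(\theta)+\Lambda(-\theta)=\theta^T\Sigma\theta+O(|\theta|^4)$. Uniformly for $\theta\in H$, this gives
\[
\frac{\Phi(\mu_\theta)+\Phi(\mu_{-\theta})}2\ge\Phi(\mu)e^{-n(\Lambda(\theta)+\Lambda(-\theta))/2}\ge(1-o(1))\Phi(\mu)e^{-n\theta^T\Sigma\theta/2}.
\]
The integral of $e^{-n\theta^T\Sigma\theta/2}$ over $H$ is $(1-o(1))(2\pi/n)^{m/2}(\det\Sigma)^{-1/2}$. Hence
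\begin{equation}\label{eq:tilt}
\frac{\Phi(\mu)}{\gamma_n}\le(1+o(1))\,n^m\det\Sigma\int_H\Phi(\mu_\theta)\,d\theta.
\end{equation}

\medskip
\textit{Step 2: changing the correlations.} Put $\eps=n^{-1/4}$ and $Z=\{z\in\mathbb R^Q:|z_q-p_q|\le\eta/2\text{ for all }q\}$. For $z\in Z$ let $\kappa_z$ be the distribution of $(\mathbf 1_{\{\xi\le z_q\}})_{q\in Q}$, where $\xi$ is uniform in $[0,1]$, and let
\[
\nu_z=(1-\eps)\mu+\eps\kappa_z.
\]
For $\theta\in H$ put $z(\theta)=p+(\nabla\Lambda(\theta)-p)/\eps$. This map is injective and has Jacobian $(1+o(1))\eps^{-m}\det\Sigma$. Its values are $p+O(n^{-1/4}\log n)$, so they lie in $Z$ for large $n$. The distributions $\mu_\theta$ and $\nu_{z(\theta)}$ are admissible and have the same mean, and both are within $O(\eps)$ of $\mu$. By \lref{lip},
\[
\Phi(\mu_\theta)\le\Phi(\nu_{z(\theta)})+O(\eps n^{-m/2}).
\]
The volume of $H$ is $O(n^{-m/2}\log^mn)$, so the error term contributes $o(n^{-m})$ to the integral in (\ref{eq:tilt}). A change of variables yields
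\begin{equation}\label{eq:nu}
\frac{\Phi(\mu)}{\gamma_n}\le(1+o(1))(\eps n)^m\int_Z\Phi(\nu_z)\,dz+o(1).
\end{equation}

\medskip
\textit{Step 3: integrating along the chain.} Put each element of $[n]$ into $R$ independently with probability $\eps$. Take a $\mu$-random tuple $(Y_q)$ on $[n]\setminus R$ and independent uniform numbers $\xi_x\in[0,1]$ for $x\in R$. Write $C(y)=\{x\in R:\xi_x\le y\}$. For every $z\in Z$, the tuple $(Y_q\cup C(z_q))_{q\in Q}$ is $\nu_z$-random. So the integral in (\ref{eq:nu}) is the expectation of
\[
U=\operatorname{vol}\{z\in Z:\ Y_q\cup C(z_q)\in\cF_q\text{ for all }q\}.
\]
We have $U\le1$, and by Chernoff's bound $\big||R|-n^{3/4}\big|\le\sqrt n$ except with probability $o(n^{-m})$. We can therefore fix a set $R$ whose size $r$ is in this range and for which
\begin{equation}\label{eq:vol}
\Phi(\mu)/\gamma_n\le(1+o(1))\,r^m\,\EE U+o(1).
\end{equation}
From now on all expectations are conditional on this $R$.

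The sets $C(y)$ form a uniformly random maximal chain $C_0\subset\dots\subset C_r$. Let $L_t$ be the length of $\{y\in[0,1]:C(y)=C_t\}$. These are the spacings of $r$ independent uniform points. They are independent of the chain and of $(Y_q)$, and
\[
\EE\prod_tL_t^{a_t}=\frac{r!\prod_ta_t!}{(r+m)!}\qquad\text{if }\sum_ta_t=m.
\]
In particular $\EE\prod_qL_{t_q}$ is at most $r^{-m}$ if the $t_q$ are distinct, and at most $m!\,r^{-m}$ in any case.

Apply Hoeffding's inequality to the sizes $|C(p_q\pm\eta/2)|$. With probability $1-e^{-\Omega(r)}$ we have $\big||C(z_q)|-p_qr\big|\le\eta r$ for all $z\in Z$ and all $q$. In that case $U\le\prod_q\sum_{t\in T_q}L_t$. Since the $T_q$ are independent of the spacings,
\[
r^m\,\EE U\le\EE\prod_q|T_q|+m!\,K^m\sum_{q\ne q'}\PP(T_q\cap T_{q'}\ne\emptyset)+o(1).
\]
To bound the last sum, expose $(Y_q)$ in two rounds. Condition on the chain, on the first round, and on the coins of the elements of $I_q$. This determines $T_q$. By (\ref{eq:sp}), each of its at most $K$ elements belongs to $T_{q'}$ with conditional probability at most $K/\sqrt{|I_{q'}|}$. So $\PP(T_q\cap T_{q'}\ne\emptyset)=O(n^{-1/2})$, and the proposition follows from (\ref{eq:vol}).
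\end{proof}

\begin{proof}[Proof of \tref{sperner}]
The sets $Y_q\cup C_t$ with $t\in T_q$ form a chain in $\cF_q$, so $|T_q|\le k_q$. Proposition~\ref{prop:chain} with $K=\max_qk_q$ gives the upper bound. For the lower bound let $\cF_q$ consist of $k_q$ consecutive levels starting at $\lfloor p_qn\rfloor$, and use (\ref{eq:lclt}).
\end{proof}

\section{Forest posets and schemes}

A family without a given forest poset $P$ may contain many chains of size $l(P)$. The next lemma says that each of these chains contains an exceptional pair. Its proof is a minimum degree argument in the spirit of the pruning of marked chains by Bukh \cite{Bu}.

\begin{lemma}\label{lem:forest}
For every forest poset $P$ of height $h\ge2$ there is a constant $b$ with the following property. If $\cF$ is $P$-free, then we can assign to each $F\in\cF$ a list $\cE(F)\subseteq\cF\setminus\{F\}$ of at most $hb$ sets, so that every $h$-element chain in $\cF$ has members $F,F'$ with $F'\in\cE(F)$.
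\end{lemma}

\begin{proof}
Give the elements of $P$ ranks in $[h]$ as in the proof of \tref{order}. Subdivide the edges of the Hasse diagram and rank the new vertices so that every edge joins consecutive ranks. Let $b$ be the number of vertices of the resulting forest.

Start with $\cL_1=\dots=\cL_h=\cF$ and empty lists. Suppose that $F\in\cL_i$, and that either $i<h$ and $F$ has fewer than $b$ proper supersets in $\cL_{i+1}$, or $i>1$ and $F$ has fewer than $b$ proper subsets in $\cL_{i-1}$. Then delete $F$ from $\cL_i$, and add these fewer than $b$ sets to $\cE(F)$. Repeat as long as possible. Every set is deleted at most $h$ times, so $|\cE(F)|\le hb$.

If some $\cL_i$ is non-empty at the end, then all of them have at least $b$ members. Order the vertices of the subdivided forest so that each has at most one earlier neighbor. We can map them one by one to distinct sets, sending vertices of rank $i$ into $\cL_i$ and edges to inclusions, because there are always at least $b$ candidates. This gives a copy of $P$. Hence all the $\cL_i$ end up empty.

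Now let $F_1\subsetneq\dots\subsetneq F_h$ be a chain in $\cF$. Consider the first time that some $F_i$ is deleted from $\cL_i$. Just before this step we have $F_{i'}\in\cL_{i'}$ for all $i'$. So $F_{i-1}$ or $F_{i+1}$ is added to $\cE(F_i)$.
\end{proof}

\begin{proof}[Proof of \tref{main} \textbf{(a)}]
The bound $\lambda_k(Q)\le k^m$ is clear. \lref{cons} gives $\lambda_k(Q)>0$ and the lower bound on $La(n,P,Q)$.

For the upper bound let $\cF$ be $P$-free, and take the lists from \lref{forest} with $h=k+1$. Fix $\eta>0$ such that the intervals $[\alpha_i-\eta,\alpha_i+\eta]$ are pairwise disjoint subsets of $(0,1)$. Apply Proposition~\ref{prop:chain} with $\mu=\mu_Q$, $K=|P|$ and $\cF_q=\cF$ for all $q$. By \lref{count} it suffices to prove
\begin{equation}\label{eq:goal}
\EE\prod_q|T_q|\le\lambda_k(Q)+o(1).
\end{equation}

Let $W_i=\{t\in\mathbb Z:|t-\alpha_ir|\le\eta r\}$ and $W=\bigcup_iW_i$, and fix the chain $C_0\subset\dots\subset C_r$ for the moment. Call a set $F\in\cF$ with $F\cap R=C_t$ \textit{spoiled} if some $F'\in\cE(F)$ satisfies $F'\cap R=C_{t'}$ with $t'\in W\setminus\{t\}$. For $A\subseteq[n]\setminus R$ put
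\[
w_i(A)=|\{t\in W_i:\ A\cup C_t\in\cF\text{ and $A\cup C_t$ is not spoiled}\}|.
\]
Let $A_1\subseteq\dots\subseteq A_s$. The sets $A_i\cup C_t$ counted by $\sum_iw_i(A_i)$ have distinct indices $t\in W$, and they form a chain when ordered by $t$. If there were $k+1$ of them, one would lie in the list of another, and the latter would be spoiled. Thus $w$ is a $k$-scheme on the ground set $[n]\setminus R$. This holds for every chain, so
\begin{equation}\label{eq:scheme}
\EE\prod_qw_{i(q)}(Y_q)\le\lambda_k(Q).
\end{equation}

It remains to show that few sets are spoiled. Fix $q$ and $t\in W_{i(q)}$. Condition on $Y_q$ and $C_t$, and suppose that $F=Y_q\cup C_t$ belongs to $\cF$. Let $F'\in\cE(F)$, and suppose that $t'=|F'\cap R|$ lies in $W\setminus\{t\}$. The conditional probability that $F'\cap R$ is on the chain is at most $\binom{t}{t'}^{-1}$ if $t'<t$, and at most $\binom{r-t}{t'-t}^{-1}$ if $t'>t$. Both bounds are $O(1/r)$, since $0<t'<r$ and both $t$ and $r-t$ are $\Omega(r)$. The list has bounded size, so $F$ is spoiled with conditional probability $O(1/r)$. Summing over $t$ gives
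\[
\EE\big[|T_q|-w_{i(q)}(Y_q)\big]=O(1/r)\cdot\EE|T_q|=O(1/r).
\]
As $0\le w_{i(q)}(Y_q)\le|T_q|\le K$, the two products in (\ref{eq:goal}) and (\ref{eq:scheme}) differ by at most $K^{m-1}\sum_q(|T_q|-w_{i(q)}(Y_q))$. So (\ref{eq:goal}) follows from (\ref{eq:scheme}).
\end{proof}

The scheme found in this proof has dimension almost $n$. To reduce the dimension we approximate increasing functions by functions of few coordinates. This idea goes back to Dinur and Friedgut \cite{DF}; see also Lifshitz \cite{Li}.

An \textit{$x$-random} subset contains each element independently with probability $x$. For an up-set of a Boolean lattice, let $\varphi(x)$ be the probability that an $x$-random set belongs to it. Let the \textit{influence} $J_e(x)$ be the probability that changing the status of the element $e$ changes membership. By an inequality of Talagrand \cite{Ta} and Russo's formula, there is an absolute constant $c_0>0$ such that
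\begin{equation}\label{eq:tal}
\varphi'(x)\ge c_0\,\varphi(x)(1-\varphi(x))\log\frac1{\max_eJ_e(x)}
\end{equation}
whenever $0<x<1$ and $0<\varphi(x)<1$.

\begin{proof}[Proof of \tref{main} \textbf{(b)}]
Let $0<\eps<1/2$, and let $w$ be a $k$-scheme of any dimension $d$. We find a $k$-scheme whose value is smaller by at most $m(k+2)k^m\eps$ and whose dimension has a computable bound in terms of $k$, $Q$ and $\eps$. This is enough, since we may rescale $\eps$ and $w$ is arbitrary.

Put $g_0=0$ and
\[
g_i(A)=\max\{w_1(A_1)+\dots+w_i(A_i):\ A_1\subseteq\dots\subseteq A_i\subseteq A\}.
\]
These functions are increasing in $A$, and they satisfy $0=g_0\le g_1\le\dots\le g_s\le k$ and $w_i\le g_i-g_{i-1}$. Conversely, the differences of any such sequence of increasing integer functions form a $k$-scheme. Indeed, along a chain we have $g_{i-1}(A_i)\ge g_{i-1}(A_{i-1})$, and the sum telescopes.

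For $B\subseteq V\subseteq[d]$, $i\in[s]$ and $t\in[k]$, let $\varphi^{i,t}_B(x)$ be the probability that $g_i(B\cup S)\ge t$, where $S$ is an $x$-random subset of $[d]\setminus V$. For $i<s$ call $B$ \textit{$(i,t)$-undecided} if
\[
\varphi_B^{i,t}(\alpha_i)>\eps\quad\text{and}\quad\varphi_B^{i,t}(\alpha_{i+1})<1-\eps.
\]
Call $V$ \textit{good} if, for all $i<s$ and all $t$, an $\alpha_{i+1}$-random subset of $V$ is $(i,t)$-undecided with probability at most $\eps$.

We first find a good $V$ of bounded size. If $s=1$, then $V=\emptyset$ is good. Otherwise put
\[
\beta=\min_i(\alpha_{i+1}-\alpha_i),\qquad\tau=e^{-4/(c_0\beta\eps^3)},\qquad L=\lceil8/(\eps\beta\tau)\rceil.
\]
For $i<s$ divide $[\alpha_i,(\alpha_i+\alpha_{i+1})/2]$ into $L$ equal intervals, with right endpoints $x_{i,1},\dots,x_{i,L}$. Let $h_V^{i,t}(x)=\EE\,\varphi_B^{i,t}(x)$, where $B$ is an $\alpha_{i+1}$-random subset of $V$. This is increasing in $x$. For $x\le\alpha_{i+1}$ it is also increasing in $V$. Consider the potential
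\[
\Psi(V)=\sum_{i<s}\sum_{t=1}^k\sum_{\ell=1}^Lh_V^{i,t}(x_{i,\ell})\le skL.
\]

Suppose that $V$ is not good because of the pair $(i,t)$, which we drop from the notation. On one of the $L$ intervals, say the one ending at $x_\ell$, the function $h_V$ grows by at most $1/L$. This interval contains a point $x$ with $h_V'(x)\le2/\beta$. By Markov's inequality, with probability at least $\eps/2$ the set $B$ is undecided and satisfies $\varphi_B'(x)\le4/(\eps\beta)$. For each such $B$ we have $\eps<\varphi_B(x)<1-\eps$, so (\ref{eq:tal}) gives an element $e_B\notin V$ of influence at least $\tau$.

Add all the elements $e_B$ to $V$, obtaining a set $V'$ with $|V'|\le|V|+2^{|V|}$. Given such a $B$, raising the probability of $e_B$ from $x$ to $\alpha_{i+1}$ increases the probability of the event $g_i\ge t$ by at least $\beta\tau/2$. Raising the probabilities of the other new elements does not decrease it. Hence
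\[
h_{V'}(x_\ell)\ge h_{V'}(x)\ge h_V(x)+\frac{\eps\beta\tau}4\ge h_V(x_\ell)-\frac1L+\frac2L.
\]
So $\Psi(V')\ge\Psi(V)+1/L$. Starting from the empty set, we reach a good $V$ in at most $skL^2$ steps.

For this $V$ and $B\subseteq V$, put $\tilde g_0=0$ and let $\tilde g_i(B)$ be the number of $t\in[k]$ with $\varphi_B^{i,t}(\alpha_i)>\eps$. This is increasing both in $B$ and in $i$, so the functions $\tilde w_i=\tilde g_i-\tilde g_{i-1}$ form a $k$-scheme on $V$. Let $(X_q)$ be a $\mu_Q$-random tuple on $[d]$, and let $i=i(q)$. Then $X_q$ is an $\alpha_i$-random set. The definition of $\tilde g_i$ gives
\[
\PP\big(g_i(X_q)>\tilde g_i(X_q\cap V)\big)\le\eps.
\]
If $i\ge2$, then $X_q\cap V$ is $(i-1,t)$-undecided for some $t$ with probability at most $k\eps$. Taking $t=\tilde g_{i-1}(X_q\cap V)$ in the remaining cases, we get
\[
\PP\big(g_{i-1}(X_q)<\tilde g_{i-1}(X_q\cap V)\big)\le(k+1)\eps.
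\]
For $i=1$ this event is empty. Therefore, with probability at least $1-m(k+2)\eps$, we have $\tilde w_{i(q)}(X_q\cap V)\ge w_{i(q)}(X_q)$ for all $q$. The products that define the values lie between $0$ and $k^m$, so $\tilde w$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Take any $k$-scheme $w$ and any order-preserving map $(X_q)$. In case \textbf{(a)}, each $q$ lies in a chain $q_1<\dots<q_k$, and necessarily $i(q_t)=t$ for all $t$. Hence $\sum_tw_t(X_{q_t})\le k$. If $\prod_qw_{i(q)}(X_q)$ is not zero, all its factors must therefore equal $1$. So $\lambda_k(Q)=1$, attained by the scheme $w_1=\dots=w_k=1$ of dimension $0$.

In case \textbf{(b)}, the elements with $i(q)=i$ are those of the $i$th antichain. Among them choose $q_i$ for which $k_i=w_i(X_{q_i})$ is largest. The $q_i$ form a chain, so $\sum_ik_i\le k$, and $\prod_qw_{i(q)}(X_q)\le\prod_ik_i^{r_i}$. The constant schemes $w_i=k_i$ of dimension $0$ attain the maximum. In both cases \tref{main} and \lref{cons} finish the proof.
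\end{proof}

\section{Remarks}

For an arbitrary $P$ with $l(P)>l(Q)$, applying \tref{main} to the chains $P_{l(P)}$ and $P_{|P|}$ gives
\[
\lambda_{l(P)-1}(Q)-o(1)\le\frac{La(n,P,Q)}{M(n,Q)}\le\lambda_{|P|-1}(Q)+o(1).
\]
We do not determine the constant for general $P$. That problem includes the classical one, and in particular the diamond problem. In the range $l(P)\le l(Q)$, \tref{order} \textbf{(b)} shows that the base of the exponential drops, but it does not say how far. Finding this base for all pairs seems to be the natural next question.

\bigskip

We have no closed formula for $\lambda_k(Q)$ in general. For the poset $N$ a direct calculation gives $\det\Sigma_N=9/8192$, so
\[
La(n,P_3,N)=(\lambda_2(N)+o(1))\frac{16\sqrt2}{3\pi^2}\cdot\frac{8^n}{n^2}.
\]
The family described after \tref{levels} comes from a $2$-scheme of dimension $2$. Its product is non-zero exactly when the two elements receive the up-sets $d$ and $bcd$ in some order. Thus $\lambda_2(N)\ge2/64=1/32$. Does equality hold?

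\bigskip

\tref{order} \textbf{(a)} remains true if only induced copies of $P$ are forbidden. The construction has no chain of size $l(P)$, so it still applies. In the upper bound we only used that the family has density $O(|I|^{-1/2})$ in each subcube $\{G\cup S:S\subseteq I\}$. For families without an induced copy of $P$ this is the theorem of Methuku and P\'alv\"olgyi \cite{MP}.

\bigskip

\tref{sperner} also applies to distributions that do not come from posets. For example, the uniform distribution on the non-constant vectors of $\{0,1\}^r$ is flexible if $r\ge3$. It follows that, among all antichains, the middle level asymptotically maximizes the number of $r$-tuples with empty intersection and union $[n]$. This was proved in \cite{GKP} up to a factor $n^{2r}$.

\end{document}
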